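# Fractional Standard Map: Chaos below the Critical Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemann-Liouville and Caputo fractional standard maps of order $1<\alpha<2$ are considered. Simulations have led to the conjecture that neither map has chaotic trajectories below the curve $K=K_{cr}(\alpha)$ on which the fixed point loses stability. We disprove this conjecture for every order. Both maps are chaotic for all $K\ge K_0(\alpha)=\frac53\,2^{\alpha-1}\Gamma(\alpha)$, and $K_0<0.94K_{cr}$. There is an interval, common to the two maps, such that every rotation whose steps lie in this interval is followed by an actual trajectory. These trajectories have positive topological entropy, and their initial momenta form a set of positive Hausdorff dimension. The proof keeps the full memory and uses no simulations.

**Keywords:** Fractional standard map; Map with memory; Topological entropy; Rotation interval; Monotone recurrence relation

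## 1. Introduction

Equations with fractional time derivatives describe systems with power-law memory, such as viscoelastic media [1]. Under periodic kicks they reduce to maps with memory [2, 3]. The basic nonlinear example is the fractional standard map (FSM). It has a Riemann-Liouville version (FSMRL), first studied by Edelman and Tarasov [4], and a Caputo version (FSMC).

Edelman [5] compared the two versions and found that their fixed point is stable below the same curve $K=K_{cr}(\alpha)$. Among the conjectures drawn there from simulations is the absence of chaotic trajectories for $K<K_{cr}$. The same picture is given in [6, Sec. 3.2]. Later work treats stability of fixed points [7], equations for asymptotic cycles [8], and diffusion in numerical experiments [9]. Bhalekar and Gade [10], who analyze period two cycles, list the presence of chaos in fractional systems as an open question. We know of no published proof of chaos for either FSM.

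In this article we prove that both maps are chaotic above an explicit curve that lies below $K_{cr}(\alpha)$ for every $1<\alpha<2$. The two maps turn out to be one monotone recurrence relation with different prehistories. For such relations of finite range, Angenent [11] derived positive entropy from the existence of suitable sub- and supersolutions; see [12, 13] for further criteria. We take the use of barriers from that theory. The idea of prescribing a potential well at each step comes from Aubry and Abramovici [14], and our truncation of the nonlinearity resembles the one used for circle maps [15]. The final shooting argument is Ważewski's [16]. The main new step is Proposition 4, which makes the barriers available with infinite memory and below the critical curve.

## 2. Chaos in the Riemann-Liouville and Caputo Fractional Standard Maps

### 2.1. Equations and Initial Conditions

Let $1<\alpha<2$, $\beta=\alpha-1$ and $v_n=(n+1)^\beta-n^\beta$. The FSMRL is

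$$
p_{n+1}=p_n-K\sin x_n,\qquad x_{n+1}=\frac1{\Gamma(\alpha)}\sum_{i=0}^n v_{n-i}\,p_{i+1}. \tag{1}
$$

The FSMC, with its momentum equation summed over time, is

$$
p_{n+1}=p_0-\frac{K}{\Gamma(\alpha-1)}\sum_{i=0}^n\frac{\sin x_i}{(n+1-i)^{2-\alpha}},\qquad
x_{n+1}=x_n+p_0-\frac{K}{\Gamma(\alpha)}\sum_{i=0}^n v_{n-i}\sin x_i. \tag{2}
$$

As in [5], we take $x_0=0$. We do not reduce the variables modulo $2\pi$. A trajectory is determined by $t=x_1$, which equals $p_0/\Gamma(\alpha)$ for (1) and $p_0$ for (2).

Put $V(z)=\sum_{n\ge0}v_nz^n$, and define $c_j$ by $1/V(z)=1-\sum_{j\ge1}c_jz^j$. Set

$$
f=2^{-\beta},\qquad b_j=f\,(c_j-c_{j+1}),\qquad \tau=\sum_{j\ge2}b_j .
$$

**Lemma 1.** *The sequences $c_j$ and $b_j$ are nonnegative and nonincreasing, and*

$$
\sum_j c_j=1,\qquad f+\sum_j b_j=1,\qquad \sum_j jb_j=f,\qquad \tau<0.107,\qquad b_1\ge\tfrac23\tau. \tag{3}
$$

*Proof.* The sign properties are of Kaluza's type [17, 18]; we include a short proof. The formula

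$$
v_n=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty e^{-ns}(1-e^{-s})s^{-1-\beta}\,ds
$$

and $v_0=1$ show that the $v_n$ are the moments of a probability measure on $[0,1]$. In its $L^2$ space, let $S$ be multiplication by the variable, $e$ the constant function 1, and $Q$ the orthogonal projection onto $e^\perp$.

In $v_n=\langle e,S^ne\rangle$, insert $(I-Q)+Q$ between consecutive factors and sort the terms by the first occurrence of $I-Q$. This gives $v_n=\sum_{j=1}^n\langle e,S(QS)^{j-1}e\rangle v_{n-j}$. Hence

$$
c_j=\big\langle S^{1/2}e,\ (S^{1/2}QS^{1/2})^{j-1}S^{1/2}e\big\rangle .
$$

Since $0\le S^{1/2}QS^{1/2}\le I$, the spectral theorem gives $c_j=\int_0^1y^{j-1}d\nu(y)$ with $\nu\ge0$. This proves the signs and the monotonicity.

We have $\sum c_j=1$ because $V(z)\to\infty$ as $z\uparrow1$. The next two identities follow from this and from $c_1=v_1=2^\beta-1$.

Finally, $c_2=v_2-v_1^2$, so $\tau=fc_2=(3/2)^\beta+1-2^\beta-2^{-\beta}$. The power series give

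$$
(3/2)^\beta\le1+\beta\ln\tfrac32+\beta^2\big(\tfrac12-\ln\tfrac32\big),\qquad 2^\beta+2^{-\beta}\ge2+\beta^2\ln^22 .
$$

Therefore $\tau\le0.406\beta-0.386\beta^2<0.107$. Also $b_1+\tau=1-2^{-\beta}\ge0.693\beta-0.241\beta^2$, so $\tau\le\frac35(b_1+\tau)$. ∎

We shall use the following consequences of (3):

$$
f\ge b_1+2\tau,\qquad b_1\le\frac{1-3\tau}2,\qquad \frac{1+\tau}2\le f\le1-\frac53\tau. \tag{4}
$$

Extend each trajectory to $i\le0$ by the prehistory

$$
x_i=0\quad\text{(FSMRL)},\qquad\qquad x_i=it\quad\text{(FSMC)}, \tag{5}
$$

and write $\Delta x_n=x_{n+1}-x_n$. Inverting the convolution in (1) gives

$$
p_n=\Gamma(\alpha)\Big(x_n-\sum_{j\ge1}c_jx_{n-j}\Big),\qquad n\ge1. \tag{6}
$$

Take differences in (6). For the FSMC, invert the convolution for $\Delta x_n-p_0$ in (2) and use $\sum c_j=1$. In both cases the result is

$$
\Delta x_n-\sum_{j\ge1}c_j\Delta x_{n-j}=-\frac K{\Gamma(\alpha)}\sin x_n,\qquad n\ge1. \tag{7}
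$$

After summation by parts, (7) becomes

$$
(Px)_n=h(x_n),\qquad n\ge1, \tag{8}
$$

where

$$
(Px)_n=fx_{n+1}+\sum_{j\ge1}b_jx_{n-j},\qquad h(x)=x-\kappa\sin x,\qquad \kappa=\frac{K}{2^{\alpha-1}\Gamma(\alpha)} .
$$

Thus the two maps differ only through (5). By Lemma 1, $P$ is an averaging operator that preserves affine sequences.

### 2.2. Critical Curve

The critical curve of [4, 5] is $K_{cr}=2\Gamma(\alpha)\big/\sum_{n\ge0}(-1)^nv_n$. By Abel's theorem and Lemma 1,

$$
K_{cr}=2\Gamma(\alpha)(1+c_1-c_2+c_3-\dots)\ge2\Gamma(\alpha)(1+c_1-c_2)=2^\alpha\Gamma(\alpha)(1-\tau).
$$

Since $\tau<0.107$, for every $1<\alpha<2$ we obtain

$$
K_0(\alpha):=\tfrac53\,2^{\alpha-1}\Gamma(\alpha)<0.94\,K_{cr}(\alpha). \tag{9}
$$

For example, $K_0(1.4)<1.96$ and $K_0(1.9)<2.995$. So the band $K_0\le K<K_{cr}$ contains the cases $(K,\alpha)=(2,1.4)$ and $(3,1.9)$, which illustrate the stable regime in [5].

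From now on $K\ge K_0(\alpha)$, that is, $\kappa\ge5/3$.

### 2.3. Phase Space for $K\ge K_0$ and $1<\alpha<2$

**Theorem 1.** *There are an interval $J\subset(0,\frac12)$ of positive length and constants $n_0$ and $R$, depending only on $\alpha$ and $K$, with the following property. For every real sequence $(\theta_n)_{n\ge0}$ with $\theta_0=0$ and $\Delta\theta_n\in J$, each of the maps (1) and (2) has a trajectory with $x_0=0$, $0<x_1<R$ and*

$$
\frac54\le x_n-2\pi\lfloor\theta_n\rfloor\le2\pi-\frac54\qquad\text{for all }n\ge n_0. \tag{10}
$$

These trajectories have the prescribed itinerary $\lfloor\theta_n\rfloor$, and they stay away from the fixed point.

Call two trajectories $(n,\eta)$-separated if their coordinates, taken modulo $2\pi$, are at distance at least $\eta$ at some time not exceeding $n$. A family of trajectories has *positive topological entropy* if, for some $\eta>0$, the largest number of its pairwise $(n,\eta)$-separated members grows exponentially with $n$.

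**Theorem 2.** *The following statements hold for both maps.*

*(a) Let $\theta_0=0$ and let all $\Delta\theta_n$ lie in the middle half of $J$. The trajectories with $\sup_{n\ge0}|x_n-2\pi\theta_n|<\infty$ have positive topological entropy. Their initial momenta form a set of positive Hausdorff dimension.*

*(b) Every closed subinterval of $J$, possibly a single point, is the set of limit points of $x_n/(2\pi n)$ for some trajectory with bounded increments. Unless this set is a single rational number, the trajectory is not asymptotically periodic modulo $2\pi$.*

*(c) Suppose $\sup_{n\ge0}|x_n-2\pi\Omega n|<\infty$ with $\Omega\in J$. Then $p_n$ is bounded for the FSMC, whereas $p_n\sim2\pi\Omega\,n^{2-\alpha}/\Gamma(3-\alpha)$ for the FSMRL.*

In particular, take $\theta_n=n\Omega$ in (a) with $\Omega$ irrational. This gives a set of initial momenta of positive dimension whose trajectories approach no periodic sink and no periodic slowly diverging trajectory.

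### 2.4. States with a Prescribed Itinerary

We first solve a truncated two-sided version of (8). Put

$$
\xi=\max\{5/4,\ \arccos(1/\kappa)\},\qquad m=\kappa\sin\xi-\xi,\qquad I_k=[2\pi k+\xi,\ 2\pi(k+1)-\xi].
$$

The function $h$ maps $I_k$ increasingly onto $[2\pi k-m,\ 2\pi(k+1)+m]$. Let $H_k:\mathbb R\to I_k$ be its inverse, continued by constants.

We have $m\ge\kappa\sin\frac54-\frac54$. Together with $\sin\frac54>0.9489$, $0.9463<\sin1.9<0.9464$ and $\cos1.9<-0.32$, this gives

$$
m>0.33>h(1.9),\qquad 2m>1.89\kappa-2.5,\qquad \tfrac32\le h'\le1+\kappa\ \text{ on }[1.9,\,2\pi-1.9]. \tag{11}
$$

A *code* is a sequence of integers $N=(N_n)_{n\in\mathbb Z}$ with increments 0 or 1. A *$\delta$-state* with code $N$ is a solution of

$$
X_n=H_{N_n}\big((PX)_n+\delta\big),\qquad n\in\mathbb Z .
$$

The right side preserves order. It is continuous on $\prod_nI_{N_n}$ for pointwise convergence, because $\sum jb_j<\infty$. Iterating from the right endpoints and from the left endpoints therefore produces a greatest state $\overline X(N,\delta)$ and a least state $\underline X(N,\delta)$. Put

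$$
\overline F(N,\delta)=(P\overline X(N,\delta))_0,\qquad \underline F(N,\delta)=(P\underline X(N,\delta))_0 .
$$

We omit $\delta$ when it is zero. These objects have three properties.

* **Monotonicity.** They are nondecreasing in $N$ and $\delta$, since the iterates are.
* **Symmetry.** The extremal states commute with the translations $X_n\mapsto X_{n+r}+2\pi s$, $N_n\mapsto N_{n+r}+s$, where $r,s\in\mathbb Z$. The reflection $X_n\mapsto2\pi n-X_n$, $N_n\mapsto n-1-N_n$, $\delta\mapsto-\delta$ exchanges the greatest and the least state.
* **Semicontinuity.** For pointwise convergence of codes and convergence of $\delta$, the function $\overline F$ is upper semicontinuous and $\underline F$ is lower semicontinuous. Indeed, a pointwise limit of states is a state for the limiting data.

Let $X$ be a 0-state. Then $h(X_n)\le(PX)_n$ unless $X_n$ is the left endpoint of $I_{N_n}$, and $h(X_n)\ge(PX)_n$ unless it is the right endpoint.

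Call $X$ *high* at $n$ if $X_n\ge2\pi N_n+1.9$, and *low* at $n$ if $X_n\le2\pi(N_n+1)-1.9$. It can be both. By (11),

$$
(PX)_n\ge2\pi N_n+m\ \Rightarrow\ \text{high at }n,\qquad (PX)_n\le2\pi(N_n+1)-m\ \Rightarrow\ \text{low at }n. \tag{12}
$$

**Lemma 3.** *Let $X$ and $X'$ be 0-states with codes $N\le N'$. Suppose that $X$ is high and $X'$ is low at every $n$ where $N_n=N_n'$. Then $X\le X'$.*

*Proof.* Suppose $\mu=\sup_n(X_n-X_n')>0$. Wherever $X_n>X_n'$ the codes agree, so $\mu\le2\pi$ and

$$
h(X_n)-h(X_n')\le(P(X-X'))_n\le\mu .
$$

Reduce modulo $2\pi$ and pass to a limit along indices at which the supremum is approached. We obtain $y\in[1.9,2\pi-\xi]$ and $y'\in[\xi,2\pi-1.9]$ with $y-y'=\mu$ and $h(y)-h(y')\le\mu$. The last inequality says that $\sin y\ge\sin y'$.

If $y'<\pi/2$, then $\sin y'\ge\sin\frac54>\sin1.9\ge\sin y$. The case $y>3\pi/2$ is symmetric. Otherwise $\pi/2\le y'<y\le3\pi/2$, and again $\sin y<\sin y'$. Each case gives a contradiction. ∎

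### 2.5. Choice of the Rotation Number

For $0\le\omega\le1$ define the codes

$$
M_n^\omega=\lceil n\omega\rceil-1,\qquad N_n^\omega=\lfloor n\omega\rfloor .
$$

For a rotation by $\omega$, the first is the itinerary with the phase at time 0 just below an integer, and the second is the itinerary with this phase just above it. These are the two worst cases for the truncation. We seek a value of $\omega$ at which both are harmless.

**Proposition 4.** *There is an irrational $\omega\in(0,\frac12)$ such that $\overline F(M^\omega)<m$ and $\underline F(N^\omega)>-m$.*

*Proof.* Suppose not. Let $\rho$ be the supremum of the irrational $\omega\in(0,\frac12)$ with $\overline F(M^\omega)\ge m$, and put $\rho=0$ if there are none. Let $M^{\rho-}$ be the pointwise limit of $M^\omega$ as $\omega\uparrow\rho$, and $N^{\rho+}$ the pointwise limit of $N^\omega$ as $\omega\downarrow\rho$. Put

$$
A=\overline X(M^{\rho-})\quad(\text{if }\rho>0),\qquad B=\underline X(N^{\rho+}).
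$$

Semicontinuity gives the first inequality below when $\rho>0$, and the second when $\rho<\frac12$:

$$
(PA)_0\ge m,\qquad (PB)_0\le-m. \tag{13}
$$

When $\rho=\frac12$, the second follows from the first by reflection, since $n-1-M_n^{\rho-}=N_n^{\rho+}$. We now exclude every value of $\rho$.

**Case 1: $\rho=0$.** The code of $B$ is $-1$ for $n<0$ and $0$ for $n\ge0$.

First, $B\ge-\pi$. Otherwise $y=\inf_nB_n$ lies in $(-2\pi,-\pi)$. At indices where this infimum is approached, $h(B_n)\ge(PB)_n\ge y$. So $h(y)\ge y$, which contradicts $\sin y>0$.

Let $w=\inf_{n\ge1}B_n$, so $w\ge5/4$. By (13) and (4),

$$
-0.33>(PB)_0\ge fw-(1-f)\pi\ge\tfrac12\big(w-\pi+\tau(w+\pi)\big).
$$

Hence $\tau(w+\pi)<\pi-w-0.66$, and in particular $w<2.49$.

At indices $n\ge1$ where $w$ is approached, $B_n$ is not a right endpoint and $B_{n-1}\ge5/4$. Thus $h(w)\ge fw+\frac54b_1-\pi\tau$. Since $b_1\le\frac12$, it follows that

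$$
\kappa\sin w\le b_1\big(w-\tfrac54\big)+\tau(w+\pi)<1.86-\tfrac12w .
$$

But $\frac53\sin w+\frac12w$ is concave on $[1.25,2.49]$ and exceeds $2.2$ at both ends. This is a contradiction.

**Case 2: $\rho$ is irrational.** The codes of $A$ and $B$ are $M^\rho$ and $N^\rho$, which differ only at $n=0$. For $n\ne0$ and all $i$,

$$
M_{n+i}^\rho-M_n^\rho\ge M_i^\rho,\qquad N_{n+i}^\rho-N_n^\rho-1\le N_i^\rho .
$$

By monotonicity, translation symmetry, (12) and (13), $A$ is high and $B$ is low at every $n\ne0$. Lemma 3 gives $A\le B$, which contradicts (13).

**Case 3: $\rho=a/q$ in lowest terms, with $q\ge2$.** Put $D=A-B$. By (13), $(PD)_0\ge2m$. We shall show that $(PD)_0<2m$.

*Structure of $D$.* If $q\nmid n$, the codes of $A$ and $B$ both equal $\lfloor n\rho\rfloor$. If $q\mid n$, they equal $n\rho-1$ and $n\rho$ respectively for $n\ge0$, and these values are exchanged for $n<0$. Therefore

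$$
D_n\le-2\xi\le-\tfrac52\qquad(n=0,q,2q,\dots). \tag{14}
$$

Both codes lie between $M^\rho$ and $N^\rho$. Hence $A$ and $B$ lie between $Z=\underline X(M^\rho)$ and $Y=\overline X(N^\rho)$.

For all $n$ and $i$ we have

$$
N_{n+i}^\rho-N_n^\rho\ge N_i^\rho\ge M_i^{\rho-},\qquad M_{n+i}^\rho-M_n^\rho-1\le M_i^\rho\le N_i^{\rho+}.
$$

As in Case 2, it follows that $Y$ is high everywhere and $Z$ is low everywhere.

Choose integers $r\ge1$ and $s$ with $ra-sq=1$. Then $N_{n-r}^\rho+s=M_n^\rho$, so $(Y_{n-r}+2\pi s)_n$ is the greatest state with code $M^\rho$. By Lemma 3 it does not exceed the least such state, $Z$. Thus

$$
Z_n=Y_{n-r}+2\pi s .
$$

In particular, $Y$ and $Z$ are both high and low everywhere.

Translation symmetry also gives $Y_{n+q}=Y_n+2\pi a$. So $g=Y-Z$ is $q$-periodic, and

$$
|D_n|\le g_n,\qquad \sum_{n=1}^qg_n=2\pi(ra-sq)=2\pi. \tag{15}
$$

If $q\nmid n$, then $Y_n$ and $Z_n$, and hence also $A_n$ and $B_n$, lie in $2\pi\lfloor n\rho\rfloor+[1.9,2\pi-1.9]$. There is no truncation at these points. The mean value theorem and (11) give

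$$
g_n<\tfrac52,\qquad (PD)_n=\lambda_nD_n,\qquad \tfrac32\le\lambda_n\le1+\kappa\qquad(q\nmid n). \tag{16}
$$

*Bounds on the memory.* For any summable sequence $w_0\ge w_1\ge\dots\ge0$,

$$
\sum_{i\ge0}w_iD_{k-i}\le C\sum_{i\ge0}w_i,\qquad
C=\begin{cases}2\pi&\text{for every }k,\\ \pi&\text{if }q\nmid k,\\ 5/2&\text{if }k=-1\text{ and }q\ge3.\end{cases} \tag{17}
$$

By Abel summation it is enough to check that $g_k+\dots+g_{k-L+1}\le CL$ for every $L$. The first bound is clear from (15). For the second, group the terms into adjacent pairs, leaving $g_k$ alone when $L$ is odd. For the third, each full period contributes $2\pi<\frac52q$, and the remaining indices are not multiples of $q$.

*The estimate for $q\ge3$.* By (14), (16), (17) and (4),

$$
(PD)_{-1}\le-\tfrac52f+\tfrac52b_1+2\pi\tau\le(2\pi-5)\tau .
$$

Hence $b_1D_{-1}\le0.43\tau$.

Let $\mu=\sup_{n\ge1}\max(D_n,0)$, so $\mu\le5/2$. For $n\ge1$, the negative indices have total weight at most $\tau$ in $(PD)_n$. Thus (17) gives $(PD)_n\le(1-\tau)\mu+\frac52\tau$. By (14) and (16),

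$$
\tfrac32\mu\le(1-\tau)\mu+\tfrac52\tau,\qquad\text{so}\qquad \mu<0.45 .
$$

Next, since $b_1\ge\frac23\tau$,

$$
(PD)_1\le0.45f-\tfrac52b_1+\tfrac52\tau\le0.45f+0.09 .
$$

So $D_1\le0.3f+0.06$. Applying (17) with $k=-2$, we obtain

$$
(PD)_0\le f(0.3f+0.06)+0.43\tau+\pi\tau .
$$

Replace $f$ by its upper bound $1-\frac53\tau$. The resulting function is convex in $\tau$. It equals $0.36$ at $\tau=0$ and is below $0.64$ at $\tau=0.107$. Therefore $(PD)_0<0.64<2m$.

*The estimate for $q=2$.* By (14) and (17),

$$
(PD)_1\le-\tfrac52(1-\tau)+\pi\tau<-1.89 .
$$

Since $f\ge\frac12$, (16) gives $fD_1\le-0.94/(1+\kappa)$.

By (15), $D_{-2}\le2\pi-D_{-1}$. If $D_{-1}>0$, then (16), (17) and (4) give

$$
\big(\tfrac32+b_1\big)D_{-1}\le-\tfrac52f+2\pi b_1+\pi\tau\le3.79b_1-1.85\tau .
$$

Now use $b_1/(\frac32+b_1)\le\frac14$ and $b_1\le(1-3\tau)/2$. We get $b_1D_{-1}\le0.474-1.88\tau$, and this bound also holds when $D_{-1}\le0$. Consequently

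$$
(PD)_0\le-\frac{0.94}{1+\kappa}+0.474-1.88\tau+2\pi\tau<0.95-\frac{0.94}{1+\kappa}.
$$

The function $1.89\kappa-2.5+0.94/(1+\kappa)$ is increasing and exceeds 1 at $\kappa=5/3$. By (11), $(PD)_0<2m$.

All cases lead to a contradiction. ∎

### 2.6. Barriers and the Initial Momentum

Fix $\omega$ as in Proposition 4.

**Lemma 5.** *There are $\varepsilon,\delta>0$, with $[\omega-\varepsilon,\omega+\varepsilon]\subset(0,\frac12)$, for which the following holds. Let $(\theta_n)_{n\in\mathbb Z}$ satisfy $|\Delta\theta_n-\omega|\le\varepsilon$, and put $N_n=\lfloor\theta_n\rfloor$. Then $U=\overline X(N,\delta)$ and $u=\underline X(N,-\delta)$ satisfy*

$$
h(U_n)\ge(PU)_n+\delta,\qquad h(u_n)\le(Pu)_n-\delta\qquad(n\in\mathbb Z). \tag{18}
$$

*Proof.* By semicontinuity there are $L$ and $\delta>0$ such that

$$
\overline F(M',\delta)+\delta<m,\qquad \underline F(N',-\delta)-\delta>-m
$$

for all codes $M'$ and $N'$ that agree on $[-L,L]$ with $M^\omega$ and $N^\omega$ respectively. Take $\varepsilon$ so small that $[\omega-\varepsilon,\omega+\varepsilon]\subset(0,\frac12)$ and $L\varepsilon<\operatorname{dist}(i\omega,\mathbb Z)$ for $1\le i\le L$.

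For a fixed $n$, the codes

$$
M_i'=\lceil\theta_{n+i}-\theta_n\rceil-1,\qquad N_i'=\lfloor\theta_{n+i}-\theta_n\rfloor
$$

have the required agreement. Moreover, $N_{n+i}-N_n-1\le M_i'$ and $N_{n+i}-N_n\ge N_i'$ for all $i$. Monotonicity and translation symmetry give

$$
(PU)_n+\delta<2\pi(N_n+1)+m,\qquad (Pu)_n-\delta>2\pi N_n-m .
$$

So $U$ is never truncated at a right endpoint, and $u$ is never truncated at a left endpoint. This is (18). ∎

*Proof of Theorem 1.* Put $J=[\omega-\varepsilon/2,\ \omega+\varepsilon/2]$. Since $\sum jb_j<\infty$, we can choose $C_+\ge1$, then $R$, and then $C_-\ge1$ so that

$$
2\pi\sum_jb_j(j-C_+)^+<\delta,\qquad R=2\pi(C_++2),\qquad \sum_jb_j(Rj-2\pi C_-)^+<\delta. \tag{19}
$$

Here $y^+=\max(y,0)$. Let $n_0=\lceil2\max(C_+,C_-)/\varepsilon\rceil$.

Extend the given sequence by $\theta_n=n\omega$ for $n<0$, and set

$$
\theta_n^\pm=\theta_n\pm\big(C_\pm-\varepsilon n^+/2\big)^+ .
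$$

Lemma 5 applies to both sequences. Take $U$ from $\theta^+$ and $u$ from $\theta^-$. Then $u\le U$, and for $n\ge n_0$ both $u_n$ and $U_n$ lie in $I_{\lfloor\theta_n\rfloor}$. It remains to find a trajectory with $u_n\le x_n\le U_n$ for all $n\ge1$.

Consider either map, with $t=x_1\in[0,R]$. For $i\le0$, (5) and the codes of $U$ and $u$ give

$$
-R|i|\le x_i\le0,\qquad U_i>2\pi(C_+-1-|i|),\qquad u_i<2\pi(1-C_-).
$$

Hence, for $j\ge n\ge1$,

$$
x_{n-j}-U_{n-j}\le2\pi(j-C_+),\qquad u_{n-j}-x_{n-j}\le Rj-2\pi C_- .
$$

Suppose that $u_i\le x_i\le U_i$ for $1\le i\le n$ and that $x_n=U_n$. Then (8), (18) and (19) give

$$
f\,(x_{n+1}-U_{n+1})\ge\delta-\sum_{j\ge1}b_j(x_{n-j}-U_{n-j})>0 .
$$

In the same way, $x_n=u_n$ implies $x_{n+1}<u_{n+1}$. So a trajectory that touches a barrier crosses it at the next step.

Let $E_+$ be the set of $t\in[0,R]$ whose trajectory first leaves $[u_n,U_n]$ upward, and $E_-$ the set for which it first leaves downward. These sets are disjoint.

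They are also open in $[0,R]$. If the first exit is upward at time $n$, the preceding paragraph shows that $x_i>u_i$ for $1\le i<n$. These strict inequalities and $x_n>U_n$ persist under small changes of $t$. The argument for $E_-$ is the same.

Finally, $R\in E_+$ because $U_1<R$. The value $t=0$ gives $x_n\equiv0$, while $U_n>0$ for $n\ge1$ and $u_n\to\infty$. So $0\in E_-$. Since $[0,R]$ is connected, some $t\in(0,R)$ belongs to neither set. Its trajectory satisfies (10). ∎

### 2.7. Entropy, Dimension, and Momentum

*Proof of Theorem 2(a).* Choose an integer $\ell\ge\max(n_0,4/\varepsilon)$. For each sequence of signs $\sigma=(\sigma_0,\sigma_1,\dots)$ put

$$
\theta_n^\sigma=\theta_n+\frac{\varepsilon\sigma_i}4\big(\ell-|n-(2i+1)\ell|\big),\qquad 2i\ell\le n\le2(i+1)\ell .
$$

The increments of $\theta^\sigma$ lie in $J$. Theorem 1 provides a trajectory $x^\sigma$, with $x_1^\sigma=t_\sigma\in(0,R)$, that stays at bounded distance from $2\pi\theta$. If $\sigma_i\ne\sigma_i'$, the two phases differ by at least 2 at $n=(2i+1)\ell$. By (10),

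$$
|x_n^\sigma-x_n^{\sigma'}|>\pi\qquad\text{at }n=(2i+1)\ell. \tag{20}
$$

For any two trajectories of the same map, (5), (8) and $\sum jb_j=f$ give

$$
|x_{n+1}-x_{n+1}'|\le\Lambda\max_{1\le k\le n}|x_k-x_k'|,\qquad \Lambda=1+\frac{1+\kappa}f. \tag{21}
$$

Therefore $\sigma_i\ne\sigma_i'$ implies $|t_\sigma-t_{\sigma'}|\ge\pi\Lambda^{-(2i+1)\ell}$.

Give the space of sign sequences the metric $2^{-i}$, where $i$ is the first index of disagreement. This space has Hausdorff dimension 1. The map $t_\sigma\mapsto\sigma$ is onto it and is Hölder continuous with exponent $\ln2/(2\ell\ln\Lambda)$. Hence the set of the $t_\sigma$ has dimension at least $\ln2/(2\ell\ln\Lambda)$.

For the entropy, put $\eta=\pi/\Lambda$ and take $2^i$ sequences that differ in their first $i$ signs. A fraction of them, bounded below independently of $i$, have $t_\sigma$ in one interval of length less than $\eta$.

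For any two of these, consider the first time $n\ge1$ at which the coordinates differ by at least $\eta$. By (20) we have $2\le n\le2i\ell$, and by (21) the difference at that time is less than $\pi$. It is therefore also their distance modulo $2\pi$. So the trajectories are $(2i\ell,\eta)$-separated, and the entropy is at least $\ln2/(2\ell)$. ∎

*Proof of Theorem 2(b).* Given $[\omega_1,\omega_2]\subset J$, let $\Delta\theta_n$ equal $\omega_1$ and $\omega_2$ alternately on blocks of rapidly increasing length. The limit points of $\theta_n/n$ then fill $[\omega_1,\omega_2]$, and Theorem 1 gives the trajectory.

Now suppose that a trajectory has bounded increments and that $x_{n+T}-x_n\to0$ modulo $2\pi$ for some $T\ge1$. Let $k_n$ be an integer nearest to $(x_{n+T}-x_n)/2\pi$. This sequence is bounded. Subtracting (7) at $n$ from (7) at $n+T$ shows that the bounded integers $y_n=\Delta k_n$ satisfy

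$$
y_n-\sum_jc_jy_{n-j}\to0 .
$$

Let $\bar y=\limsup y_n$. If $n$ is large and $y_n=\bar y$, then $c_1(\bar y-y_{n-1})\le o(1)$, which forces $y_{n-1}=\bar y$. Since $y_n=\bar y$ infinitely often, backward induction gives $y_n=\bar y$ for all large $n$. As $k_n$ is bounded, $\bar y=0$. Thus $k_n$ is eventually a constant $k$, and $x_n/(2\pi n)\to k/T$. ∎

*Proof of Theorem 2(c).* For the FSMC, (2) gives

$$
|p_{n+1}-\Delta x_n|\le\frac K{\Gamma(\alpha)}\sum_{i\ge0}\big|v_i-\beta(i+1)^{\beta-1}\big|\le\frac K{\Gamma(\alpha)} .
$$

Here we used $v_0=1$ and $\beta(i+1)^{\beta-1}\le v_i\le\beta i^{\beta-1}$ for $i\ge1$. So $p_n$ is bounded.

For the FSMRL, (6) gives

$$
p_n=2\pi\Omega\,\Gamma(\alpha)\sum_{i=0}^{n-1}\sum_{j>i}c_j+O(1).
$$

The nonnegative sequence $\sum_{j>i}c_j$ has the generating function $1/((1-z)V(z))$. Since $v_0+\dots+v_{n-1}=n^\beta$, this function is asymptotic to $(1-z)^{\alpha-2}/\Gamma(\alpha)$ as $z\uparrow1$. By Karamata's Tauberian theorem, the double sum is asymptotic to $n^{2-\alpha}/(\Gamma(\alpha)\Gamma(3-\alpha))$. ∎

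### 2.8. The Fractional Difference Standard Map

Apart from Theorem 2(c), the proofs use only (5), (7), (8) and the conclusions of Lemma 1. They therefore apply to the Caputo fractional difference standard map [19]. Its coordinate equation is the one in (2), with $K/\Gamma(\alpha)$ replaced by $K$ and with $V(z)=(1-z)^{-\beta}$.

This kernel is also a moment sequence on $[0,1]$, that of a beta distribution. Here $c_1=\beta$ and $c_2=\beta(1-\beta)/2$. Taking $f=1/(1+c_1)=1/\alpha$, we find

$$
\kappa=K/\alpha,\qquad \tau=\frac{\beta(1-\beta)}{2(1+\beta)}<0.086,\qquad b_1\ge\tau .
$$

Theorem 1 and Theorem 2(a), (b) thus hold for $K\ge5\alpha/3$. This threshold is again below the critical value $2/V(-1)=2^\alpha$, because $2^\alpha/\alpha\ge e\ln2>5/3$.

## 3. Conclusion

For every $1<\alpha<2$, both fractional standard maps have chaotic trajectories for all $K\ge\frac53\,2^{\alpha-1}\Gamma(\alpha)$. This range includes a band below the critical curve, where chaos had been conjectured to be absent. The two maps realize a common family of itineraries with positive entropy. They differ in the momentum: at a fixed rotation number in $J$, it is bounded for the FSMC and grows as $n^{2-\alpha}$ for the FSMRL.

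We do not claim that these trajectories are attracting, or that their initial momenta have positive Lebesgue measure. The results are therefore compatible with the simulations of [5], in which the sampled trajectories settle on attractors. The constant $5/3$ comes from our estimates, and the exact onset of chaos remains open.
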